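\documentclass{article}

\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fait}[lem]{Fact}

\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\ \hfill$\square$\bigskip}
\newcommand{\rk}{\hbox{\rm rk}\,}
\renewcommand{\o}{^\circ}

\title{A short proof of the Uniqueness Theorem for groups of finite Morley rank
with solvable local subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Uniqueness Theorem of Deloro and Jaligot, in its full
generality. It rests directly on classical theorems of Zilber, Nesin and Wagner,
and takes from the graded theory of unipotence only its definitions.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that in a finite group the normalizer of each nontrivial $p$-subgroup has a normal
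Sylow $p$-subgroup. Then distinct Sylow $p$-subgroups meet trivially. This is an elementary
model for the uniqueness results which drive the local analysis of small finite groups,
as in the work of Thompson \cite{Thompson} and Bender \cite{Bender}.

Deloro and Jaligot proved a counterpart for groups of finite Morley rank whose local
subgroups are solvable \cite[Theorem 4.1]{DJ}. Here $p$-groups are replaced by
$\tilde p$-groups, where the parameter $\tilde p=(p,r)$ records a characteristic and a
degree of unipotence $r>0$. Their theorem says that a nontrivial $\tilde p$-subgroup lies
in only one Sylow $\tilde p$-subgroup, provided its centralizer has no degree above $r$
in characteristic $p$. The exact statement is Theorem \ref{Uniqueness} below.

The original proof considers a maximal intersection $T$ of two Sylow
$\tilde p$-subgroups, bounds the unipotence degree of $T$, and then bounds that of $N\o(T)$.
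It calls on five results of unipotence theory:
\begin{itemize}
\item
the normalizer condition for $\tilde p$-groups \cite[Lemma 2.4]{BurdgesSylow};
\item
the decomposition of nilpotent groups according to unipotence parameters
\cite[\S3]{BurdgesSylow};
\item
the homogeneity of commutator subgroups \cite[Theorem 4.11]{Frecon};
\item
the restrictions on how groups with different parameters act on one another
\cite[Proposition 2.10]{FJ}, \cite[\S4]{BurdgesSylow};
\item
the nilpotence of the most unipotent part of a connected solvable group
\cite[Theorem 2.16]{BurdgesSignalizer}.
\end{itemize}

The proof given here assumes none of them. The first four disappear, and the fifth is
proved from scratch in a sharper form. Two observations make this possible.

First, it is enough to control the center of the connected Fitting subgroup of $N\o(T)$.
This center commutes with $T$, so the hypothesis on centralizers applies to it
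immediately, and actions of groups of different degrees on $T$ never have to be examined.
Second, the ordinary normalizer condition of abstract nilpotent groups does the work of
the graded one, if it is applied to the normalizer of $T$ rather than to $T$ itself.

\medskip
\noindent
{\em Terminology.}
The vocabulary is that of \cite{DJ}, whose results are numbered here as in the preprint
dated December 25, 2007. The locally$\o$ solvable$\o$ groups of that paper were later
renamed $N_{\circ}^{\circ}$-groups \cite{DJInvolutive}.

\medskip
\noindent
{\em Historical remarks.}
The theorem descends from a lemma of Jaligot on minimal connected simple groups,
published under a tameness hypothesis in \cite[\S3.4]{CJ}. Without tameness, the case of
positive characteristic is in \cite[\S2]{BurdgesBender} and that of characteristic zero in
\cite[\S3.2]{Deloro}. The uniform statement is due to Deloro and Jaligot \cite{DJ},
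who return to it in \cite[Fact 8]{DJInvolutive}.

Several ideas below are borrowed. The commutator map in Lemma \ref{Center} and the field
argument in Proposition \ref{Fitting} are those of Burdges, from
\cite[Lemma 2.3]{BurdgesSylow} and \cite[Theorem 2.16]{BurdgesSignalizer} respectively.
The end of the proof of Lemma \ref{Center} is a case of his pull-back lemma
\cite[Lemma 2.11]{BurdgesSignalizer}. The final induction is a form of the classical argument
on Sylow intersections, which also underlies the proof in \cite{DJ}, and passing to the
normalizer of a normalizer is a familiar device of finite Sylow theory.
The contribution of this note is the shorter route opened by the two observations above.

\medskip
\noindent
{\em Organization of the paper.}
Section \ref{SectionBackground} gives the definitions and the quoted theorems on solvable
groups and fields. Section \ref{SectionLocal} contains the whole proof: a lemma on nilpotent
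groups, a proposition on solvable groups, and the induction.

\medskip
\noindent
{\em Notations and background.}
We work in a structure of finite Morley rank. ``Definable" includes ``interpretable", and
$\simeq$ denotes definable isomorphism. Normalizers and centralizers without an index are
taken in the ambient group $G$. We freely use connected components, additivity of the
rank, and the descending chain condition on definable subgroups
\cite{BN}, together with the following consequence of Zilber's indecomposability theorem.

\begin{fait}\label{Generation}
{\bf \cite[Corollaries 5.28 and 5.29]{BN}}
In a group of finite Morley rank, any family of definable connected subgroups generates a
definable connected subgroup, and finitely many members of the family suffice to generate it.
If $H$ is a definable connected subgroup and $X$ is any subset, then $[H,X]$ is
definable and connected.
\end{fait}

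\section{Background}\label{SectionBackground}

\subsection{Unipotence theory}

A nontrivial definable connected abelian group $A$ is {\em indecomposable} if it is not the
product of two proper definable subgroups. It then has a largest proper definable connected
subgroup $\Phi(A)$. For an integer $r\geq 1$, we call $A$ an {\em $r$-block} if moreover
$A/\Phi(A)$ is torsion-free of rank $r$. In this case {\em every} proper definable subgroup
of $A$ lies in $\Phi(A)$, because its image in $A/\Phi(A)$ is finite.

\begin{defi}
The {\em unipotence parameters} $\tilde p=(p,r)$ with $r>0$, and the corresponding
{\em $\tilde p$-groups}, are as follows.
\begin{itemize}
\item[$(1)$]
For $p$ prime and $r=\infty$, a $\tilde p$-group is a definable connected nilpotent
$p$-group of bounded exponent.
\item[$(2)$]
For $p=\infty$ and $1\leq r<\infty$, a $\tilde p$-group is a definable nilpotent group
generated by its $r$-blocks.
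\end{itemize}
\end{defi}

The remaining parameter $(\infty,0)$ of \cite{DJ} plays no role in the theorem.
By Fact \ref{Generation} all $\tilde p$-groups are connected. So each $\tilde p$-subgroup
of $G$ lies in a maximal one, called a {\em Sylow $\tilde p$-subgroup} of $G$.

For a definable group $H$, let $U_{\tilde p}(H)$ be the subgroup generated by its
$\tilde p$-subgroups. It is definable, connected, and normalized by $N(H)$.
{\em If it is nilpotent, then it is a $\tilde p$-group.} For $p=\infty$ this is the
definition. For $p$ prime, Fact \ref{Generation} shows that it is generated by elements
of order dividing some fixed $p^{n}$, so each of its lower central factors has exponent
dividing $p^{n}$.

Finally, $d_{p}(H)$ denotes the largest degree $s$ for which $H$ has a nontrivial
$(p,s)$-subgroup, or $-1$ if there is none. We only need the meaning of the inequality
$d_{p}(H)\leq r$. For $p$ prime and $r=\infty$ it always holds. For $p=\infty$ and
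$r\geq 1$ it says that $H$ contains no $s$-block with $s>r$. In both cases it passes to
definable subgroups, and it holds for $H$ as soon as it holds for $H\o$.

\subsection{Solvable groups and fields}

The {\em Fitting subgroup} $F(H)$ is generated by the normal nilpotent subgroups of $H$.
We write $F\o(H)$ for its connected component.

\begin{fait}\label{Nesin}
{\bf (\cite{Nesin}, \cite[Theorems 7.3 and 9.21]{BN})}
Let $H$ be a connected solvable group of finite Morley rank. Then $F(H)$ is definable and
nilpotent, and $H/F\o(H)$ is divisible and abelian.
\end{fait}

An infinite definable group $M$ acted on by $A$ is {\em $A$-minimal} if it has no proper
infinite definable $A$-invariant subgroup. Next comes Zilber's field theorem.

\begin{fait}\label{Zilber}
{\bf \cite[Theorem 9.1]{BN}}
Let $A$ be a connected abelian group acting definably and nontrivially on an $A$-minimal
abelian group $M$, all of finite Morley rank. Then there is a definable algebraically closed
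field $K$ such that $M\simeq K_{+}$ and $A/C_{A}(M)$ embeds definably in $K^{\times}$.
\end{fait}

\begin{fait}\label{Fields}
Let $K$ be an infinite field of finite Morley rank.
\begin{itemize}
\item[$(1)$]
{\bf \cite[Corollaire 3.3]{Poizat}}
In characteristic zero, $K_{+}$ has no proper nontrivial definable subgroup.
\item[$(2)$]
{\bf \cite[Corollary 9]{Wagner}}
In positive characteristic, $K^{\times}$ has no nontrivial torsion-free definable section.
\end{itemize}
\end{fait}

\section{Local analysis}\label{SectionLocal}

\subsection{Centers of nilpotent groups}

A definable group $Y$ {\em involves} $K_{+}$ if $Y_{1}/Y_{0}\simeq K_{+}$ for some definable
subgroups $Y_{0}\trianglelefteq Y_{1}\leq Y$.

\begin{lem}\label{Center}
Let $K$ be a definable field of characteristic zero and rank $s$, and $F$ a definable
nilpotent group involving $K_{+}$. Then $Z(F)$ contains an $s$-block.
\end{lem}
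\proof
By Fact \ref{Fields} $(1)$, a definable subgroup meets the top of a section
$Y_{1}/Y_{0}\simeq K_{+}$ in a group which either covers the section or lies in $Y_{0}$.
Hence, if the domain of a definable homomorphism involves $K_{+}$, so does its kernel
or its image.

Let $Z_{k}$ be the first term of the upper central series of $F$ to involve $K_{+}$, and
let $Y$ be minimal among the definable subgroups of $Z_{k}$ involving $K_{+}$.
Suppose $k\geq 2$. For $x\in F$, the map $y\mapsto [y,x]Z_{k-2}$ is a definable homomorphism
from $Y$ to $Z_{k-1}/Z_{k-2}$. Its image does not involve $K_{+}$, so its kernel does,
and is therefore $Y$. As $x$ is arbitrary we get $Y\leq Z_{k-1}$, against the choice of $k$.
Thus $Y\leq Z(F)$.

By minimality, $Y$ has a quotient $Y/Y_{0}\simeq K_{+}$ which no proper definable subgroup
covers. So all proper definable subgroups of $Y$ lie in $Y_{0}$. The $n$-th powers of $Y$
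cover $Y/Y_{0}$ for each $n\geq 1$, so $Y$ is divisible. It is therefore connected and
indecomposable. The finite group $Y_{0}/Y_{0}\o$ is the torsion subgroup of the divisible
abelian group $Y/Y_{0}\o$, so it is divisible, hence trivial.
Thus $Y_{0}=\Phi(Y)$ and $Y$ is an $s$-block.
\qed

\subsection{Fitting subgroups}

\begin{prop}\label{Fitting}
Let $H$ be a connected solvable group of finite Morley rank, $F=F\o(H)$, and
$\tilde p=(p,r)$ a unipotence parameter with $r>0$. If $d_{p}(Z(F))\leq r$, then
$U_{\tilde p}(H)\leq F$.
\end{prop}
\proof
By Fact \ref{Nesin}, $H/F$ is divisible abelian. Its power maps are onto, so they have finite
kernels, and every definable connected subgroup of $H$ of bounded exponent lies in $F$.
This settles the case of $p$ prime.

Let $p=\infty$ and let $A$ be an $r$-block of $H$. The group $FA$ is connected and normal in
$H$, so it suffices to show that it is nilpotent. If it is not, then by
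Fact \ref{Generation} its lower central series stops at a nontrivial definable connected
subgroup $L=[L,FA]$. We have $L\leq H'\leq F$, and $[L,F]<L$ as $F$ is nilpotent.
Choose $L_{0}$ maximal among the $A$-invariant definable connected subgroups with
$[L,F]\leq L_{0}<L$. Then $M=L/L_{0}$ is abelian, $A$-minimal, and centralized by $F$.
It is not centralized by $A$, since $L=[L,FA]$.

Let $K$ be the field given by Fact \ref{Zilber}. As $C_{A}(M)\leq \Phi(A)$, the group
$K^{\times}$ has a torsion-free definable section $A_{1}/A_{0}\simeq A/\Phi(A)$ of rank $r$.
By Fact \ref{Fields} $(2)$, $K$ has characteristic zero. Moreover $\rk(K)>r$: otherwise
$A_{1}$ would be all of the connected group $K^{\times}$, and $A_{0}$ would be a finite
group containing every root of unity. As $F$ involves $M\simeq K_{+}$,
Lemma \ref{Center} now gives $d_{\infty}(Z(F))\geq \rk(K)>r$, a contradiction.
\qed

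\subsection{Uniqueness Theorem}

A group $G$ of finite Morley rank is {\em locally$\o$ solvable$\o$} when its nontrivial
definable connected abelian subgroups all have solvable connected normalizers.
In such a group $N\o(T)$ is solvable for every nontrivial $\tilde p$-subgroup $T$.
Indeed, it normalizes the last nontrivial derived subgroup of $T$, which is abelian, and
is definable and connected by Fact \ref{Generation}.

\begin{theo}\label{Uniqueness}
{\bf \cite[Theorem 4.1]{DJ}}
Fix a locally$\o$ solvable$\o$ group $G$ of finite Morley rank and a unipotence parameter
$\tilde p=(p,r)$ with $r>0$. Let $1\neq U_{1}\leq U$ be definable $\tilde p$-subgroups of $G$,
with $U$ a Sylow $\tilde p$-subgroup. Suppose that $d_{p}(C\o(X))\leq r$ for some nonempty
$X\subseteq U_{1}$, the choice $X=\{1\}$ being allowed. Then no Sylow $\tilde p$-subgroup of
$G$ other than $U$ contains $U_{1}$. Consequently $N(U_{1})\leq N(U)$.
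\end{theo}

Two comments may help in comparing the argument with that of \cite{DJ}.
\begin{itemize}
\item[$(1)$]
The hypothesis on $X$ is used once, to apply Proposition \ref{Fitting}.
The rest of the induction is the same for all parameters.
\item[$(2)$]
A reader who is willing to quote unipotence theory, as \cite{DJ} does, may replace
Lemma \ref{Center} and the case $p=\infty$ of Proposition \ref{Fitting} by the following lines.
Assume $s=d_{\infty}(H)\geq r$, as otherwise $U_{\tilde p}(H)=1$.
Then $1\neq U_{(\infty,s)}(H)\leq F$ by \cite[Theorem 2.16]{BurdgesSignalizer}, so $Z(F)$
contains an $s$-block by \cite[Lemma 2.3]{BurdgesSylow}. Hence $s=r$ and
$U_{\tilde p}(H)\leq F$. The proof of the theorem then consists of these lines and the
induction below.
\end{itemize}

\proof
We show, by downward induction on $\rk(T)$, that each $\tilde p$-subgroup $T$ containing
$U_{1}$ lies in only one Sylow $\tilde p$-subgroup of $G$.

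The group $H=N\o(T)$ is solvable, and $T$ is a connected nilpotent normal subgroup of it.
So $X\subseteq T\leq F\o(H)$, and therefore $Z(F\o(H))\leq C(X)$.
By Proposition \ref{Fitting}, $U_{\tilde p}(H)$ is nilpotent. Hence it lies in some Sylow
$\tilde p$-subgroup $\Gamma$ of $G$.

Let $V$ be any Sylow $\tilde p$-subgroup containing $T$, and put
$W=U_{\tilde p}(N_{V}(T))$. This is a $\tilde p$-group, and
$$T\leq W\leq V\cap \Gamma.$$
If $T<W$, then $\rk(T)<\rk(W)$ by connectedness, and $V=\Gamma$ by induction.
If $T=W$, then whatever normalizes $N_{V}(T)$ normalizes $T$. So $N_{V}(T)$ is
self-normalizing in the nilpotent group $V$, and equals $V$. Then $V=W\leq \Gamma$,
and again $V=\Gamma$. This completes the induction.

The case $T=U_{1}$ is the first claim. If $g\in N(U_{1})$, then $U^{g}$ is a Sylow
$\tilde p$-subgroup containing $U_{1}$, so $U^{g}=U$.
\qed

\end{document}
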